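\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\pu}{\pi_{\mathrm u}}
\newcommand{\pa}{\pi_{\mathrm u}^{\mathrm{pal}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}

\begin{document}
\title{A short proof that palettes determine\\ uniform Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density of a $3$-uniform hypergraph, which goes back to Erd\H{o}s and S\'os, is the density that forces it to appear in a host whose edges are evenly spread. Lamaison proved in 2024 that it always equals the supremum of the densities of the palette constructions avoiding the hypergraph. His proof starts from a reduction of Reiher, which rests on the hypergraph regularity method, and continues with a randomized selection process.

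We give a short, self-contained proof. We obtain the reduction by minimizing one entropy functional, without the hypergraph regularity and counting lemmas. We then find the palette by the method of conditional expectations, maintaining a single invariant. Apart from Ramsey's theorem, only textbook inequalities are used.
\end{abstract}

\section{Introduction}

A central question of extremal combinatorics is how dense a graph or hypergraph can be without containing a prescribed subgraph. The Erd\H{o}s--Stone theorem~\cite{ES46} answers it asymptotically for graphs, but for $3$-uniform hypergraphs (\emph{$3$-graphs}) it is open even for the tetrahedron $K_4^{(3)}$. Since the best known constructions tend to have large sparse parts, Erd\H{o}s and S\'os~\cite{ES82} asked what happens when every large set of vertices is required to be dense.

Lamaison~\cite{Lam} showed that the answer is always given by one family of random constructions, the palette constructions. His theorem lets its users avoid the hypergraph regularity method, but its proof depends on that method. In this paper we prove the theorem from first principles. We begin with the formal setting.

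\begin{definition}
A $3$-graph $G$ on $n$ vertices is \emph{$(d,\varepsilon)$-dense} if each set $S\subseteq V(G)$ spans at least $d\binom{|S|}{3}-\varepsilon n^3$ edges. The \emph{uniform Tur\'an density} $\pu(F)$ of a $3$-graph $F$ is the infimum of all $d\geq0$ such that, for some $\varepsilon>0$, all sufficiently large $(d,\varepsilon)$-dense $3$-graphs contain $F$.
\end{definition}

The equality $\pu(K_4^{(3)-})=1/4$, for the tetrahedron minus an edge, is due to Glebov, Kr\'al' and Volec~\cite{GKV} and to Reiher, R\"odl and Schacht~\cite{RRSa}. The latter authors also described the $3$-graphs with $\pu(F)=0$~\cite{RRSb}. Further exact results include $3$-graphs of density $1/27$~\cite{GKL} and tight cycles~\cite{BCKMM}. Recently Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Buc} proved that $\pu(K_4^{(3)})=1/2$. Both of these proofs use Lamaison's theorem.

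\subsection{Palettes}

Palettes were formalized by Reiher~\cite{Rei}, following a construction of R\"odl~\cite{Rod}.

\begin{definition}
A \emph{palette} $\cP=(\cC,\cA)$ consists of a finite nonempty set $\cC$ of \emph{colors} and a set $\cA\subseteq\cC^3$. Its \emph{density} is $d(\cP)=|\cA|/|\cC|^3$. A $3$-graph $F$ \emph{admits} $\cP$ if its vertices can be ordered, and its pairs given colors $\varphi(uv)\in\cC$, so that $(\varphi(uv),\varphi(uw),\varphi(vw))\in\cA$ for each edge $u\prec v\prec w$. We write $\pa(F)$ for the supremum of $d(\cP)$ over the palettes $\cP$ that $F$ does not admit.
\end{definition}

\begin{theorem}[Lamaison~\cite{Lam}]\label{thm:main}
Every $3$-graph $F$ satisfies $\pu(F)=\pa(F)$.
\end{theorem}

If $F$ has no edges then both sides are $0$, with the convention $\sup\emptyset=0$. From now on $F$ has an edge.

Besides the original proof, we know of one other, by Lin, Sun, Wang and Zhou~\cite{LSWZ}, who extended the theorem to families of $k$-graphs along the same lines. Both proofs have two stages. The first passes to reduced hypergraphs by quoting a consequence of the hypergraph regularity and embedding lemmas. The second shrinks a reduced hypergraph to bounded size by repeated random sampling. We keep this division and simplify both stages.

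\subsection{Reduced hypergraphs}

Throughout, $e$ denotes a pair and $T$ a triple of indices. For a family $x=(x_e)$ indexed by pairs and a triple $T=\{i<j<k\}$, we put $x[T]=(x_{ij},x_{ik},x_{jk})$. The following notion comes from~\cite{Rei}.

\begin{definition}
An \emph{$N$-reduced hypergraph} consists of an ordered set of $N$ indices, a finite nonempty set $V_e$ for each pair $e$, and a \emph{constituent} $A_T\subseteq V_{ij}\times V_{ik}\times V_{jk}$ for each triple $T=\{i<j<k\}$. It has \emph{density at least $d$} if $|A_T|\geq d|V_{ij}||V_{ik}||V_{jk}|$ for every $T$.

A \emph{transversal} $x$ is a choice of $x_e\in V_e$ for each $e$. It \emph{spans} the $3$-graph on the index set with edges $\{T:x[T]\in A_T\}$. The reduced hypergraph \emph{embeds} $F$ if some transversal spans a $3$-graph containing $F$.
\end{definition}

The first stage is the following statement, which is one direction of~\cite[Theorem 3.3]{Rei}. It is quoted in~\cite{Lam}; here we prove it.

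\begin{proposition}\label{prop:reduced}
If $0\leq d<\pu(F)$, then for every $N\geq3$ some $N$-reduced hypergraph of density at least $d$ does not embed $F$.
\end{proposition}

\subsection{Structure of the paper}

Section~\ref{sec:structure} states the two key lemmas and explains where their ideas come from. Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:reduced}, and a reader willing to quote Reiher's result, as in~\cite{Lam}, can stop there. Section~\ref{sec:reduced} proves the proposition, and Section~\ref{sec:remarks} contains some remarks.

\section{Structure of the proof}\label{sec:structure}

The first key lemma finds a dense palette inside a reduced hypergraph. Each color of the palette is represented by a transversal.

\begin{lemma}\label{lem:extract}
For all $m,s\geq3$ and $\delta>0$ there is an $N$ with the following property. Every $N$-reduced hypergraph of density at least $d$ has a set $U$ of $m$ indices, transversals $x^1,\dots,x^s$, and a set $\cA\subseteq[s]^3$ of size at least $(d-\delta)s(s-1)(s-2)$, such that
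\[
(x^a_{ij},x^b_{ik},x^c_{jk})\in A_{ijk}\qquad\text{for all $(a,b,c)\in\cA$ and all $i<j<k$ in $U$.}
\]
\end{lemma}

This is a version of~\cite[Lemma 2.1]{Lam}, combined with the Ramsey step that follows it there. From that paper we take the plan of choosing the colors in rounds while the index set shrinks, and of discarding the triples that use a round twice. In~\cite{Lam} each round picks a large sample from every $V_e$, and three families of density invariants are preserved by Hoeffding's inequality and a union bound. We pick one element of $V_e$ per round and track only the conditional expectation of the final density, as in the usual derandomization method~\cite{AS}. This works because that expectation is a \emph{sum} of functions of the individual choices made in the round.

The second key lemma takes the place of the regularity method. Call a random $3$-graph on $[M]$ \emph{pair-generated} if it arises in two steps. First the pairs $e$ receive independent random colors $Y_e$, from a finite set and possibly with different distributions. Then each triple $T$ becomes an edge independently with probability $g_T(Y[T])$, for some fixed functions $g_T$.

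\begin{lemma}\label{lem:model}
For all $M\geq3$ and $0<\eta<1$ there is a $\rho>0$ with the following property. Let $W_1,\dots,W_M$ be disjoint nonempty sets of vertices of a $3$-graph $G$. Then there are sets $B_i\subseteq W_i$ with $|B_i|\geq\rho|W_i|$ such that, for independent uniformly random vertices $v_i\in B_i$, the $3$-graph $\{ijk:v_iv_jv_k\in E(G)\}$ is within total variation distance $\eta$ of a pair-generated random $3$-graph.
\end{lemma}

If $G$ is $F$-free, then this pair-generated $3$-graph rarely contains $F$, and sampling a few colors for each pair turns it into the reduced hypergraph that we need.

Lemma~\ref{lem:model} can be viewed as a weak regularity lemma that needs no accompanying counting lemma. Its proof combines three known ideas. Minimizing a conditional entropy plus a penalty comes from Tao's treatment of Szemer\'edi's lemma~\cite{Tao06}. Freezing the other sampled vertices to obtain conditional independence comes from the theory of exchangeable arrays; see Aldous~\cite{Ald} and Tao~\cite{Tao07}. Working with boxes $B_1\times\dots\times B_M$ instead of a vertex partition is in the spirit of Duke, Lefmann and R\"odl~\cite{DLR}. Li and Liu~\cite{LL} also replace a uniformly dense host by a random hypergraph with independence properties, which they obtain from hypergraph regularity.

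\section{Preliminaries}\label{sec:prelim}

By Ramsey's theorem, for all $k,m,c$ there is a number $R_k(m,c)$ such that every $c$-coloring of the $k$-subsets of a set of that size has a homogeneous $m$-set. We use Chebyshev's inequality and McDiarmid's inequality~\cite{McD}. The latter says that if a function of $k$ independent variables changes by at most $c$ when one variable is changed, then it falls more than $t$ below its mean with probability at most $\exp(-2t^2/(kc^2))$.

Logarithms are binary, $\HH$ denotes Shannon entropy, and
\[
\II(X;Z\mid Y)=\HH(X\mid Y)-\HH(X\mid Y,Z)\geq0
\]
is the conditional mutual information. We use the chain rule, the fact that conditioning does not increase entropy, and a weak form of Pinsker's inequality: the total variation distance between distributions $P$ and $Q$ is at most $\sqrt{\mathrm{KL}(P\|Q)}$, where $\mathrm{KL}(P\|Q)=\EE_P\log(P/Q)$. All of this can be found in~\cite{CT}.

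The next lemma will carry out one round in the proof of Lemma~\ref{lem:extract}. The device of coloring $m$-sets and then examining one pair that cuts a homogeneous set into three blocks is from~\cite[Lemma 3.2]{Lam}. We write $\bar f$ for the mean of a function $f$ on a finite set.

\begin{lemma}\label{lem:select}
For all $m\geq3$ and $\delta>0$ there is an $n=n(m,\delta)$ with the following property. Suppose that we are given a finite nonempty set $V_e$ for each pair $e\subset[n]$, and a function $f_e^u\colon V_e\to[0,1]$ for each $u\in[n]\setminus e$. Then there are an $m$-set $U\subseteq[n]$ and elements $x_e\in V_e$ such that, for all $i<j<k$ in $U$,
\begin{equation}\label{eq:select}
f_{jk}^i(x_{jk})+f_{ik}^j(x_{ik})+f_{ij}^k(x_{ij})\geq\bar f_{jk}^i+\bar f_{ik}^j+\bar f_{ij}^k-\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\lceil9/\delta\rceil$, and round all values of all the functions down to multiples of $1/q$. It suffices to prove~\eqref{eq:select} for the rounded functions with $6/q$ in place of $\delta$. Say that $u$ is in \emph{position} $1$, $2$ or $3$ relative to $e$ if it lies before, between or after the two elements of $e$.

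For $e\subset U$, the \emph{profile} of $x\in V_e$ in $U$ is the sequence $(f_e^u(x))_{u\in U\setminus e}$, listed in increasing order of $u$. Color each $m$-set $U=\{u_1<\dots<u_m\}$ by recording, for every $1\leq i<j\leq m$, the set of profiles in $U$ of the elements of $V_{u_iu_j}$. Color each triple by the list of the three means in~\eqref{eq:select}, rounded down to multiples of $1/q$. The number of colors is bounded in terms of $m$ and $q$. So if $n$ is large, Ramsey's theorem gives a set $L$ of $3qm+2$ indices that is homogeneous for both colorings. In particular there are $a_1,a_2,a_3$ such that, within $L$,
\[
a_p\leq\bar f_e^u\leq a_p+1/q\qquad\text{whenever $u$ is in position $p$ relative to $e$.}
\]

Let $e^*\subset L$ be the pair that cuts the rest of $L$ into three blocks $I_1<I_2<I_3$ of size $qm$. By averaging, some $x^*\in V_{e^*}$ satisfies
\[
\sum_{p=1}^3\frac1{qm}\sum_{u\in I_p}f_{e^*}^u(x^*)\geq a_1+a_2+a_3.
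\]
Let $J_p$ consist of $m$ indices $u\in I_p$ with the largest values of $f_{e^*}^u(x^*)$, and let $b_p$ be the least of these $m$ values. The average over $I_p$ is at most $b_p+1/q$, so $b_1+b_2+b_3\geq a_1+a_2+a_3-3/q$.

Now take any $m$-set $U=\{u_1<\dots<u_m\}\subseteq L$, and consider a pair $e=u_iu_j$. Add to $e^*$ suitable numbers of indices from $J_1$, $J_2$ and $J_3$ to form an $m$-set $U^*$ whose $i$-th and $j$-th elements make up $e^*$. Since $U$ and $U^*$ have the same color, some $x_e\in V_e$ has the same profile in $U$ as $x^*$ has in $U^*$. Hence $f_e^u(x_e)\geq b_p$ for all $u\in U$ in position $p$ relative to $e$. With these choices, the left side of~\eqref{eq:select} is at least $b_1+b_2+b_3$, while the three means sum to at most $a_1+a_2+a_3+3/q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove Lemma~\ref{lem:extract}, starting with $s$ random transversals and fixing them one at a time.

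\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Put $N_s=R_3(m,2^{s^3})$, then $N_{r-1}=n(N_r,\delta/s)$ for $r=s,\dots,1$, and $N=N_0$. Let $x^1,\dots,x^s$ be independent uniformly random transversals. For $T=\{i<j<k\}$ define
\[
\cA_T=\{(a,b,c)\in[s]^3:\ a,b,c\text{ distinct},\ (x^a_{ij},x^b_{ik},x^c_{jk})\in A_T\}
\]
and $p_T=|\cA_T|/(s(s-1)(s-2))$. Write $\EE_r$ for the expectation over $x^{r+1},\dots,x^s$, with $x^1,\dots,x^r$ held fixed. In round $r$ we fix $x^r$ and a set $U_r$ of $N_r$ indices so that
\begin{equation}\label{eq:invariant}
\EE_r\,p_T\geq d-r\delta/s\qquad\text{for every triple }T\subseteq U_r.
\end{equation}
For $r=0$ this holds with $U_0$ the whole index set.

Suppose that $r-1$ rounds are complete, and regard $\EE_r\,p_T$ as a function of $x^r$. A triple $(a,b,c)$ of distinct colors contains $r$ at most once, so its contribution depends on at most one of $x^r_{jk}$, $x^r_{ik}$ and $x^r_{ij}$. Grouping the contributions, with the constant ones placed in the first group, gives
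\[
\EE_r\,p_T=f_{jk}^i(x^r_{jk})+f_{ik}^j(x^r_{ik})+f_{ij}^k(x^r_{ij})
\]
for some functions with values in $[0,1]$. Their means sum to $\EE_{r-1}\,p_T$. Lemma~\ref{lem:select}, applied on $U_{r-1}$, therefore provides $U_r$ and $x^r$ satisfying~\eqref{eq:invariant}. On pairs not contained in $U_r$ we choose $x^r$ arbitrarily.

After round $s$ nothing is random, and $p_T\geq d-\delta$ for all $T\subseteq U_s$. By the choice of $N_s$, there is an $m$-set $U\subseteq U_s$ on whose triples $\cA_T$ is one and the same set $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $\pu(F)\geq\pa(F)$ is the standard construction~\cite{Rod,Rei}. Let $\cP=(\cC,\cA)$ be a palette that $F$ does not admit. Give the pairs of $[n]$ independent uniformly random colors $\varphi_e\in\cC$, and take as edges the triples $T$ with $\varphi[T]\in\cA$. This $3$-graph admits $\cP$, so it is $F$-free. The number of edges in a set $S$ has mean $d(\cP)\binom{|S|}3$ and changes by at most $n$ when one pair is recolored. By McDiarmid's inequality, the $3$-graph fails to be $(d(\cP),\varepsilon)$-dense with probability at most $2^n\exp(-4\varepsilon^2n^2)$. This tends to $0$ for every $\varepsilon>0$, so $\pu(F)\geq d(\cP)$.

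For the reverse inequality we may assume $\pu(F)>0$. Fix $0\leq d<\pu(F)$, $\delta>0$ and $s\geq3$, and let $N$ be given by Lemma~\ref{lem:extract} for $m=|V(F)|$. By Proposition~\ref{prop:reduced}, some $N$-reduced hypergraph of density at least $d$ does not embed $F$. The lemma gives $U$, $x^1,\dots,x^s$ and $\cA$.

Suppose that $F$ admits $([s],\cA)$, with order $\prec$ and coloring $\varphi$. Identify $(V(F),\prec)$ with $U$ in increasing order. Then any transversal with $x_e=x_e^{\varphi(e)}$ for all $e\subset U$ spans every edge of $F$, a contradiction. Hence
\[
\pa(F)\geq|\cA|/s^3\geq(d-\delta)(1-1/s)(1-2/s).
\]
Letting $d\to\pu(F)$, $\delta\to0$ and $s\to\infty$ finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:reduced}}\label{sec:reduced}

To prove Lemma~\ref{lem:model}, we choose the sets $B_i$ and a coloring of the pairs of vertices so that the colors predict the edges as well as possible. We charge a small price for complicated colors and a much smaller one for small sets. Any substantial dependence remaining at the optimum could be used to lower the cost.

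\begin{proof}[Proof of Lemma~\ref{lem:model}]
Put $K=M^3$ and $\lambda=\eta^2/(3K^2)$. A \emph{configuration} consists of nonempty sets $B_i\subseteq W_i$ and a coloring of $B_i\times B_j$ for each $i<j$, with any number of colors. Given a configuration, choose $v_i\in B_i$ independently and uniformly. Let $Y_{ij}$ be the color of $(v_i,v_j)$, and let $X_{ijk}$ be the indicator of $v_iv_jv_k\in E(G)$. The \emph{cost} of the configuration is
\[
\sum_T\HH(X_T\mid Y[T])+\lambda\sum_e\HH(Y_e)+\lambda^3\sum_i\log\frac{|W_i|}{|B_i|}.
\]
Up to renaming colors there are finitely many configurations, so we can fix one of minimum cost. Taking $B_i=W_i$ and a single color costs at most $K$. Thus our configuration satisfies
\[
\sum_e\HH(Y_e)\leq K/\lambda\qquad\text{and}\qquad|B_i|\geq\rho|W_i|,\quad\text{where }\rho=2^{-K/\lambda^3}.
\]

\medskip\noindent\emph{A consequence of minimality.}
Let $Z=(Z_1,\dots,Z_M)$, where $Z_i$ is any function of $v_i$, and let $D_{ij}$ be any function of $(v_i,v_j)$. Conditioning on $Z=z$ amounts to replacing the sets $B_i$ by subsets, which increases $\sum_i\log(|W_i|/|B_i|)$ by exactly $\log(1/\Pr(Z=z))$. These subsets, with the colors $(Y_e,D_e)$, form another configuration, whose cost is at least the minimum. Average this inequality over $z$ and use $\HH(Y_e,D_e\mid Z)\leq\HH(Y_e\mid Z)+\HH(D_e)$. The result is
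\begin{equation}\label{eq:minimal}
\sum_T\II(X_T;D[T],Z\mid Y[T])+\lambda\sum_e\II(Y_e;Z)\leq\lambda\sum_e\HH(D_e)+\lambda^3\HH(Z).
\end{equation}
Every term on the left is nonnegative.

\medskip\noindent\emph{Freezing the other vertices.}
Let $S\subseteq[M]$ be a pair or a triple, and put $w=(v_k)_{k\notin S}$. Let $Z$ now be the list of all the variables $Y_e$ and $X_T$ whose index meets $S$ in exactly one element. Then $\HH(Z)\leq K/\lambda+K\leq2K/\lambda$. If $S$ is a triple and $e\subset S$, let $D_e$ be the list of the $M-3$ bits $X_T$ with $T\cap S=e$. In all other cases let $D_e$ be constant.

Substitute a fixed value of $w$ into the definitions of $Z$ and $D_e$. Each entry of $Z$ becomes a function of a single $v_i$, and $D_{ij}$ becomes a function of $(v_i,v_j)$, so~\eqref{eq:minimal} applies. Keep only the term indexed by $S$ on its left side. The inequality then involves only $(v_i)_{i\in S}$, which is independent of $w$. Averaging it over the substituted value therefore conditions each term on $w$.

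When $S$ is a pair, dividing by $\lambda$ gives
\[
\HH(Y_S)-\HH(Y_S\mid Z,w)\leq\lambda^2\HH(Z\mid w)\leq2K\lambda,
\]
and $(Z,w)$ determines every $Y_e$ with $e\neq S$. When $S$ is a triple, we get
\[
\HH(X_S\mid Y[S])-\HH(X_S\mid Y[S],D[S],Z,w)\leq3M\lambda+2K\lambda^2\leq3K\lambda,
\]
and $(Y[S],D[S],Z,w)$ determines every $Y_e$ and every $X_T$ with $T\neq S$.

\medskip\noindent\emph{The pair-generated $3$-graph.}
Expand the joint entropy of $Y=(Y_e)$ and $X=(X_T)$ by the chain rule, revealing the pairs before the triples. There are at most $K$ terms, and each is bounded from below by one of the last two inequalities. Hence
\begin{equation}\label{eq:chain}
\HH(Y,X)\geq\sum_e\HH(Y_e)+\sum_T\HH(X_T\mid Y[T])-3K^2\lambda.
\end{equation}
Let $P$ be the distribution of $(Y,X)$, and define
\[
Q(y,x)=\prod_e\Pr(Y_e=y_e)\prod_T\Pr\bigl(X_T=x_T\mid Y[T]=y[T]\bigr),
\]
where conditional distributions given null events are chosen arbitrarily. Under $Q$, the $3$-graph $\{T:x_T=1\}$ is pair-generated. The two sums in~\eqref{eq:chain} add up to $\EE_P\log(1/Q)$, so~\eqref{eq:chain} says that $\mathrm{KL}(P\|Q)\leq3K^2\lambda=\eta^2$. Pinsker's inequality completes the proof.
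\end{proof}

It remains to find many indices on which all triples are dense, by a familiar use of Ramsey's theorem (compare~\cite[Proposition 2.5]{RRSc}), and then to sample.

\begin{proof}[Proof of Proposition~\ref{prop:reduced}]
Choose $0<\delta<1$ with $d+4\delta<\pu(F)$. Deleting indices preserves both required properties, so we may assume $N\geq3/\delta$. Put
\[
M=R_3(N,2),\qquad t=\lceil N^3/\delta^2\rceil,\qquad\eta=\tfrac12t^{-N^2}\leq\delta,
\]
and take $\rho$ from Lemma~\ref{lem:model}. Let $G$ be an $F$-free $(d+4\delta,\varepsilon)$-dense $3$-graph on $n$ vertices, where $\varepsilon$ is small and $n$ is large in terms of these constants. Apply the lemma to $M$ disjoint sets of size $\lfloor n/M\rfloor$. We obtain sets $B_i$ of size at least $h=\lceil\rho\lfloor n/M\rfloor\rceil$ and a pair-generated random $3$-graph $\Gamma$, given by some colors $Y_e$ and functions $g_T$. Since $G$ is $F$-free, $\Gamma$ contains $F$ with probability at most $\eta$.

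Let $d_{ijk}$ be the probability that $v_iv_jv_k\in E(G)$. We claim that every $N$-set $I\subseteq[M]$ contains a triple with $d_T\geq d+2\delta$. Let $S$ be the union of independent uniformly random $h$-subsets of the sets $B_i$ with $i\in I$. Since $|S|\geq\rho n/M$ and $\varepsilon$ is small, the edge density of $G$ on $S$ is always at least $d+3\delta$. On the other hand, at most a fraction $3/N\leq\delta$ of the triples of $S$ meet some $B_i$ more than once. So the expected edge density is at most $\max_{T\subseteq I}d_T+\delta$, which proves the claim.

By the choice of $M$, there is now an $N$-set $I$ in which all triples have $d_T\geq d+2\delta$. Each of them is an edge of $\Gamma$ with probability at least $d+\delta$.

We build a random reduced hypergraph with index set $I$ and with $V_e=[t]$ for all $e$. Take mutually independent copies $Y_e^1,\dots,Y_e^t$ of all the colors $Y_e$. Then put each $(a,b,c)\in[t]^3$ into $A_{ijk}$ independently with probability $g_{ijk}(Y_{ij}^a,Y_{ik}^b,Y_{jk}^c)$.

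There are at most $t^{N^2}$ transversals, and each spans a $3$-graph distributed as the restriction of $\Gamma$ to $I$. Hence $F$ is embedded with probability at most $t^{N^2}\eta=1/2$.

The density $|A_T|/t^3$ is an average of $t^3$ indicators, each with mean at least $d+\delta$. Two of them are independent unless their triples $(a,b,c)$ agree in some coordinate, so the variance is at most $3/t$. By Chebyshev's inequality, the probability that some constituent has density below $d$ is at most $\binom N3\cdot3/(t\delta^2)<1/2$. Some outcome therefore has density at least $d$ and does not embed $F$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The argument also applies to a forbidden family $\mathcal F$ of $3$-graphs, finite or infinite. The proof of Proposition~\ref{prop:reduced} is unchanged. For each $m$, Lemma~\ref{lem:extract} then gives a dense palette on $[s]$ admitted by no member of $\mathcal F$ with at most $m$ vertices. As in~\cite{LSWZ}, one of the finitely many palettes on $[s]$ occurs for infinitely many $m$, and no member of $\mathcal F$ admits it. This recovers the case $k=3$ of~\cite[Theorem 1.4]{LSWZ}.

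Lamaison also proved an analogue of Theorem~\ref{thm:main} for the vertex-pair Tur\'an density, in which the minimum degree of a palette replaces its density~\cite[Theorem 5.1]{Lam}. The invariant~\eqref{eq:invariant} controls only an average, and we do not reprove that result here.

\end{document}
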